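\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\ol}{\overline}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{A short proof of the finite Toda representation of\\
the box-ball system with box and carrier capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Maeda's finite Toda representation of the box-ball system with
  variable box capacity and time-dependent carrier capacity is deduced
  from one counting lemma. The lemma is applied to each soliton and,
  with balls and vacancies exchanged, to each empty block.
  The exact range of validity of the representation is also found.
  The condition originally stated for the carrier capacity is sufficient
  when that capacity does not increase in time, but in general it needs
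  a supplement.
\end{abstract}

\section{Introduction}

The box-ball system (BBS) of Takahashi and Satsuma \cite{TS90} is a
soliton cellular automaton which arises from the discrete KdV equation by
ultradiscretization \cite{TTMS}. Its state can be recorded in two ways.
The \emph{Euler representation} lists the number of balls in every box.
The \emph{finite Toda representation} lists the sizes $Q_0,\dots,Q_{N-1}$
of the solitons, that is, of the maximal blocks of balls, and the sizes
$E_1,\dots,E_{N-1}$ of the empty blocks between them.
Nagai, Takahashi and Tokihiro \cite{NTT} found that these sizes obey the
finite ultradiscrete Toda lattice
\begin{equation}\label{eq:uToda}
  Q'_n=\min\Bigl(E_{n+1},\ \sum_{j=0}^{n}Q_j-\sum_{j=0}^{n-1}Q'_j\Bigr),
  \qquad E'_n=E_n-Q'_{n-1}+Q_n,
\end{equation}
where $E_N=+\infty$ and a prime indicates the next time.

Maeda and Tsujimoto \cite{MT} extended this result to the BBS with a
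carrier of finite capacity \cite{TM}. Maeda \cite{M12} then allowed the
capacity of a box to depend on its position. He defined the sizes of
solitons through an ``expansion map'' to binary sequences, which
generalizes a map in \cite{TS91}, and obtained their evolution equations
\cite[Theorem~3]{M12}. His argument has three stages. It first treats an
unlimited carrier. It then follows the load of a finite carrier, which
discards its excess balls, in two cases according to whether the carrier
empties between solitons. Finally it restores the discarded balls.

We know of no other proof for variable box capacity, but several later
works are close. Croydon, Sasada and Tsujimoto \cite{CST} obtain
\eqref{eq:uToda} by following the end points of the blocks under Pitman's
transformation. Maeno and Tsujimoto \cite{MaT} use binary expansions to
linearize the BBS with constant box capacity and an unlimited carrier.
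Maeda \cite{M18} gives a Toda representation for boxes of capacity one in
which balls and empty boxes play parallel roles.

The aim of this paper is a shorter proof of Maeda's theorem. We cut the
row of boxes after each box in which the binary sequence changes its
value. Each bounded piece then consists of full boxes followed by one
that is not full, or of empty boxes followed by one that is not empty.
The two kinds of piece are interchanged by a symmetry of the carrier
rule, so a single computation handles both. It gives the new state
directly, and no preliminary theorem for an unlimited carrier is needed.
It also shows that the number of solitons is conserved and that the new
binary sequence is again an expansion, two points left implicit in
\cite{M12}. The symmetry is known: it is the ``empty box-ball duality''
in Croydon and Sasada \cite{CS}. Following end points in place of sizes
is the Lagrange point of view of \cite[Remark~3]{M12} and \cite{CST}.
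No result of these papers is assumed below.

Section~\ref{sec:euler} contains the carrier rule and the lemma.
Section~\ref{sec:toda} states and proves the theorem.
Section~\ref{sec:condition}, which is not needed for that proof, compares
our hypothesis with the one in \cite{M12}. It shows that every case
allowed there and excluded here is a counterexample.
Section~\ref{sec:conclusion} closes with some comments.

\section{Euler representation and its ball-vacancy symmetry}
\label{sec:euler}

Let the boxes $m=0,1,2,\dots$ have positive integer capacities
$\Delta_m$. At time $t$, box $m$ holds $U_m$ balls and has $\Delta_m-U_m$
vacancies. The total number of balls is finite and positive. We study the
step from $t$ to $t+1$, in which the carrier has capacity
$M=M_{t+1}\in\{1,2,\dots,+\infty\}$, and we omit time indices.
If $Z_m$ denotes the load of the carrier on arrival at box $m$, then
$Z_0=0$ and the rule is \cite[Section~2]{M12}
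\begin{subequations}\label{eq:euler}
\begin{align}
  \ol U_m&=\min(\Delta_m-U_m,\ Z_m),\label{eq:drop}\\
  Z_{m+1}&=\min(Z_m+U_m,\ M)-\ol U_m,\label{eq:load}\\
  U'_m&=U_m+Z_m-Z_{m+1}.\label{eq:mass}
\end{align}
\end{subequations}
Here $\ol U$ is the state after the \emph{size limit process}, formed by
the balls that the carrier puts down. The state $U'$ at time $t+1$ also
includes the balls for which the carrier had no room.

Equations \eqref{eq:load} and \eqref{eq:mass} can be written as
\begin{equation}\label{eq:sym}
  Z_{m+1}-Z_m=U_m-U'_m=\min(U_m,\ M-Z_m)-\min(\Delta_m-U_m,\ Z_m).
\end{equation}
This shows that $0\le Z_m\le M$ and $0\le U'_m\le\Delta_m$. For finite
$M$, it also shows that the rule is invariant under the \emph{exchange}
\begin{equation}\label{eq:exchange}
  (U_m,\ U'_m,\ Z_m)\longmapsto(\Delta_m-U_m,\ \Delta_m-U'_m,\ M-Z_m).
\end{equation}

Put $s_m=\sum_{j<m}\Delta_j$, and divide box $m$ into the \emph{segments}
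$s_m,\dots,s_{m+1}-1$. We write $(a,b]$ for the set of boxes
$a+1,\dots,b$. A binary word placed on the segments of some boxes
\emph{represents} a state there if its sum over each of these boxes is
the number of balls in the box. For $j\ge0$ and $k\ge1$ we call $0^j1^k$
a \emph{rising} word and $1^j0^k$ a \emph{falling} word. The word
$1^j0^\infty$ also counts as falling.

\begin{lemma}\label{lem}
  Let $M<+\infty$. Suppose that all boxes of $(a,b]$ are full except box
  $b$, which is not, and that the carrier enters $(a,b]$ with a load
  $z=Z_{a+1}$, where $1\le z\le M$. Put
  \[
    B=z+U_{a+1}+\dots+U_b,\qquad D=\min(B,M),\qquad G=\max(D,\Delta_b).
  \]
  If $B\le M$ or $\Delta_b\le M$, then
  \[
    Z_{b+1}=G-(\Delta_b-U_b),\qquad \ol U_b=D-Z_{b+1}\ge1,
  \]
  so that $Z_{b+1}<M$. Moreover, $U'$ is represented on $(a,b]$ by a
  rising word with $G-z$ zeros.
\end{lemma}

\begin{proof}
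  Let $x_m=s_m-s_{a+1}$, so that $B=z+x_b+U_b$. Nothing is put down in a
  full box. Hence $Z_m=\min(z+x_m,M)$ for $a<m\le b$, and
  $\min(Z_b+U_b,M)=D$. If $B\le M$, then $z+x_m\le B=Z_b+U_b=D\le G$.
  If $B>M$, then $\Delta_b\le M=D=G\le Z_b+U_b$. Either way,
  \[
    Z_m=\min(z+x_m,\ G)\quad(a<m\le b),\qquad
    \ol U_b=\min(\Delta_b,D)-U_b.
  \]
  Thus $Z_{b+1}=D-\ol U_b=G-\Delta_b+U_b$. Since $Z_b\ge z\ge1$ and
  $U_b<\Delta_b$, \eqref{eq:drop} gives $\ol U_b\ge1$.

  By \eqref{eq:mass}, the number of vacancies of $U'$ in the boxes
  $a+1,\dots,m-1$ is
  \begin{equation}\label{eq:count}
    Z_m-z+\sum_{a<j<m}(\Delta_j-U_j).
  \end{equation}
  This equals $\min(x_m,G-z)$ for $a<m\le b$, and $G-z$ for $m=b+1$.
  We have $0\le G-z<x_{b+1}$, because $z\le D\le B<z+x_{b+1}$ and
  $\Delta_b<z+x_{b+1}$. So these are exactly the numbers of zeros in the
  corresponding initial parts of the rising word
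  $0^{G-z}1^{x_{b+1}-G+z}$.
\end{proof}

\section{Finite Toda representation with variable box and carrier
capacities}\label{sec:toda}

The \emph{expansion} of $U$ \cite[Section~4]{M12} is the binary sequence
$V$ which vanishes on negative indices and is built from left to right as
follows. Box $m$ receives the word $1^{U_m}0^{\Delta_m-U_m}$ if
$V_{s_m-1}=1$, and the word $0^{\Delta_m-U_m}1^{U_m}$ if $V_{s_m-1}=0$.
Call a segment $j$ a \emph{wall} if $V_j\ne V_{j-1}$. Given $V_{s_m-1}$,
the prescribed word is the only one with sum $U_m$ that puts at most one
wall in box $m$. Therefore:
\begin{itemize}
\item[(W)] \emph{The expansion of a state is the unique binary sequence,
  zero on negative indices, which represents the state and has at most
  one wall in each box.}
\end{itemize}

Let $X_0<Y_1<X_1<\dots<X_{N-1}<Y_N$ be the walls of the expansion of $U$.
The variables of the finite Toda representation are these:
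\begin{itemize}
\item $Q_n=Y_{n+1}-X_n$, the size of the $n$th soliton ($0\le n<N$);
\item $E_n=X_n-Y_n$, the size of the $n$th empty block ($0<n<N$);
\item $K_n$ and $\Lambda_n$, the capacities of the boxes containing $X_n$
  and $Y_n$, respectively.
\end{itemize}
We also put $X_N=E_N=+\infty$ and $K_N=1$; the last value cancels from
the result. Maeda's equations are $C_0=K_0$ and
\begin{subequations}\label{eq:toda}
\begin{align}
  \ol Q_n&=\min\bigl(E_{n+1}-\max(0,\Lambda_{n+1}-D_n),\ D_n\bigr),
    \label{eq:olQ}\\
  \ol E_n&=E_n-\ol Q_{n-1}+Q_n-\max(0,\Lambda_n-D_{n-1})
    +\max(0,\Lambda_{n+1}-D_n),\label{eq:olE}\\
  C_n&=\min(D_{n-1}-\ol Q_{n-1}+K_n,\ M),\label{eq:C}\\
  D_n&=\min(C_n+Q_n-K_n,\ M),\label{eq:D}\\
  Q'_n&=Q_n+C_n-C_{n+1}-K_n+K_{n+1},\label{eq:Q}\\
  E'_n&=\ol E_n+\ol Q_{n-1}-Q_n-D_{n-1}+D_n.\label{eq:E}
\end{align}
\end{subequations}
We take them as the definition of their left-hand sides, which are
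computed in the order $D_0,\ol Q_0,C_1,D_1,\dots,\ol Q_{N-1},C_N$, followed
by $\ol E_n$, $Q'_n$ and $E'_n$. In \cite{M12}, $C_n$ and $D_n$ are written
$\ol C^{(t+1)}_n$ and $\ol D^{(t+1)}_n$.

\begin{theorem}[{Maeda \cite[Theorems~2, 3 and Remark~4]{M12}}]
\label{th:main}
  Suppose that, for $0\le n<N$, we have $K_n\le M$ and
  \begin{equation}\label{eq:H}
    \Lambda_{n+1}\le M\quad\text{or}\quad C_n+Q_n-K_n\le M.
  \end{equation}
  Then the expansions of $\ol U$ and $U'$ each have $N$ solitons.
  The sizes of their solitons and empty blocks are $\ol Q_n$, $\ol E_n$
  and $Q'_n$, $E'_n$, respectively, and their leftmost walls are
  \[
    \ol X_0=X_0+Q_0+\max(0,\Lambda_1-D_0),\qquad
    X'_0=X_0+\max(D_0,\Lambda_1).
  \]
\end{theorem}

Both hypotheses hold whenever no box is larger than the carrier.
Condition \eqref{eq:H} is not written in \cite{M12}, but the statement is
false without it (Section~\ref{sec:condition}).

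For $M=+\infty$ the hypotheses are void. In that case \eqref{eq:C} and
\eqref{eq:D} give $D_0=Q_0$ and $D_n=D_{n-1}-\ol Q_{n-1}+Q_n$, whence
$Q'_n=\ol Q_n$ and $E'_n=\ol E_n$. This is \cite[Theorem~2]{M12}.
If in addition all $\Delta_m=1$, we recover \eqref{eq:uToda}.

\begin{proof}
  If $M=+\infty$, replace it by an integer larger than the number of
  balls and than all $K_n$, $\Lambda_n$, $C_n$ and $D_n$. This changes
  nothing in \eqref{eq:euler} or \eqref{eq:toda}, so we may assume that
  $M$ is finite. Put
  \[
    c_n=C_n-K_n,\qquad G_n=\max(D_n,\Lambda_{n+1}).
  \]
  Then $\max(0,\Lambda_{n+1}-D_n)=G_n-D_n$, and \eqref{eq:D},
  \eqref{eq:olQ} and \eqref{eq:C} become
  \begin{equation}\label{eq:short}
  \begin{gathered}
    D_n=\min(c_n+Q_n,\ M),\qquad \ol Q_n=D_n-\max(0,\ G_n-E_{n+1}),\\
    c_{n+1}=\min\bigl(\max(0,\ G_n-E_{n+1}),\ M-K_{n+1}\bigr),
  \end{gathered}
  \end{equation}
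  with $c_0=c_N=0$.

  Let $a_n$ and $b_n$ be the boxes containing $X_n$ and $Y_{n+1}$.
  By (W), $a_0<b_0<a_1<\dots<b_{N-1}$. Cut the row after each of these
  boxes. We go through the pieces from left to right and show along the
  way that
  \begin{equation}\label{eq:inv}
    Z_{a_n+1}=c_n+s_{a_n+1}-X_n\ge1.
  \end{equation}
  Note that $s_{a_n+1}-X_n=U_{a_n}$. Since $U_{a_0}\le K_0\le M$, both
  $\ol U$ and $U'$ vanish on the boxes $m\le a_0$, and \eqref{eq:inv}
  holds for $n=0$. Assume \eqref{eq:inv} for some $n$, and write $a=a_n$
  and $b=b_n$.

  \emph{The piece $(a,b]$.} Its boxes are full, except the last, and they
  hold $Y_{n+1}-s_{a+1}$ balls. By \eqref{eq:H}, Lemma~\ref{lem} applies,
  with $B=c_n+Q_n$, $D=D_n$ and $G=G_n$. It gives
  \begin{equation}\label{eq:mid}
    Z_{b+1}=G_n-(s_{b+1}-Y_{n+1})<M,
  \end{equation}
  and it represents $U'$ by a rising word whose first $1$ is at
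  \begin{equation}\label{eq:X}
    X'_n:=s_{a+1}+G_n-Z_{a+1}=X_n+G_n-c_n.
  \end{equation}
  The state $\ol U$ vanishes on this piece, except that
  $\ol U_b=D_n-Z_{b+1}\ge1$. So it is represented by a rising word whose
  first $1$ is at
  \begin{equation}\label{eq:olX}
    \ol X_n:=s_{b+1}-\ol U_b=Y_{n+1}+G_n-D_n.
  \end{equation}

  \emph{The next piece.} For $n<N-1$ this is $(b,a_{n+1}]$. Its boxes are
  empty, except the last, and they have $X_{n+1}-s_{b+1}$ vacancies.
  Since $K_{n+1}\le M$, Lemma~\ref{lem} applies after the exchange
  \eqref{eq:exchange}. By \eqref{eq:mid} and \eqref{eq:short}, its data
  are
  \[
    z=M-Z_{b+1}\ge1,\qquad B=M-G_n+E_{n+1},\qquad G=M-c_{n+1}.
  \]
  Exchanging back, we obtain $Z_{a_{n+1}+1}=c_{n+1}+U_{a_{n+1}}\ge1$,
  which is \eqref{eq:inv} for $n+1$. We also find that $U'$ is
  represented by a falling word whose first $0$ is at
  \begin{equation}\label{eq:Y}
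    Y'_{n+1}:=s_{b+1}+Z_{b+1}-c_{n+1}=Y_{n+1}+G_n-c_{n+1}.
  \end{equation}
  The carrier meets no ball before the last box of this piece. So by
  \eqref{eq:drop} it fills the vacancies from the left until either they
  or its load run out. Hence $\ol U$ is represented by a falling word
  whose first $0$ is at
  \begin{equation}\label{eq:olY}
    \ol Y_{n+1}:=\min(s_{b+1}+Z_{b+1},\ X_{n+1})
    =Y_{n+1}+\min(G_n,\ E_{n+1}).
  \end{equation}
  For $n=N-1$ the piece is infinite and empty. Both states are then
  represented by $1^{Z_{b+1}}0^\infty$, in agreement with \eqref{eq:Y}
  and \eqref{eq:olY}.

  \emph{Joining the pieces.} For each of $U'$ and $\ol U$ we have found a
  word of zeros followed by alternately rising and falling words.
  A rising word ends in $1$ and a falling word ends in $0$. So each piece
  after the first contains exactly one wall, and no box contains two.
  By (W), the joined words are the expansions of $U'$ and $\ol U$, and
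  \eqref{eq:X}--\eqref{eq:olY} list all their walls. These include the
  stated $\ol X_0$ and $X'_0$, and subtraction gives
  \begin{align*}
    \ol Y_{n+1}-\ol X_n&=D_n-\max(0,\ G_n-E_{n+1})=\ol Q_n,\\
    \ol X_n-\ol Y_n&=E_n+Q_n+(G_n-D_n)-(G_{n-1}-D_{n-1})-\ol Q_{n-1}
      =\ol E_n,\\
    Y'_{n+1}-X'_n&=Q_n+c_n-c_{n+1}=Q'_n,\\
    X'_n-Y'_n&=E_n+G_n-G_{n-1}=E'_n.
  \end{align*}
  The second line uses $\ol Y_n=\ol X_{n-1}+\ol Q_{n-1}$ from the first,
  and the last equality is the sum of \eqref{eq:olE} and \eqref{eq:E}.
\end{proof}

\begin{remark}
  The proof also identifies the auxiliary variables as loads of the
  carrier, as in \cite{M12}. Lemma~\ref{lem} gives
  $D_n=\min(Z_{b_n}+U_{b_n},M)$, the load after the $n$th soliton has been
  collected and the size limit imposed. From \eqref{eq:inv} and
  \eqref{eq:euler} we get
  $C_n=\max\bigl(K_n,\ \min(Z_{a_n}+U_{a_n},M)\bigr)$.
\end{remark}

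\begin{remark}
  As an illustration, take $M=6$ and capacities $3,5,3,5,\dots$.
  One step from $U=(2,5,1,4,1,0,\dots)$ has the following expansions:
  \[
    \begin{array}{c|cccccc}
      m     & 0   & 1     & 2   & 3     & 4   & 5\\ \hline
      U     & 011 & 11111 & 100 & 01111 & 100 & 00000\\
      \ol U & 000 & 00000 & 011 & 10000 & 011 & 11110\\
      U'    & 000 & 00001 & 111 & 11100 & 011 & 11110
    \end{array}
  \]
  The pieces are $\{0\}$, $\{1,2\}$, $\{3\}$, $\{4\}$ and
  $\{5,6,\dots\}$. Here $G_0=G_1=6$ and $c_1=1$, so \eqref{eq:X} and
  \eqref{eq:Y} move the walls $(1,9,12,17)$ to $(7,14,17,23)$.
\end{remark}

\section{The condition on the carrier capacity}\label{sec:condition}

The only hypothesis written in \cite[Theorem~3]{M12} is
\begin{equation}\label{eq:K}
  K^{(t)}_n\le M_{t+1}\quad\text{for all $n$ and $t$}.
\end{equation}
For constant box capacity, this clearly implies \eqref{eq:H}. When both
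capacities vary, it does not suffice for \eqref{eq:toda}. Let $\Delta_2=2$
and all other $\Delta_m=1$, and let $M_1=1$ and all other $M_t=+\infty$.
The step from $t=0$ to $t=1$ given by \eqref{eq:euler} sends
$(1,1,0,1,0,\dots)$ to $(0,1,1,0,1,0,\dots)$. In terms of expansions, it is
\[
  1|1|00|1|0|0\cdots\ \longmapsto\ 0|1|10|0|1|0\cdots.
\]
Condition \eqref{eq:K} holds, and the new empty block has size $2$.
But $G_0=2$ and $G_1=1$, so \eqref{eq:toda} yields
$E'_1=E_1+G_1-G_0=1$. The next theorem describes the general situation.

\begin{theorem}\label{th:sharp}
  Assume \eqref{eq:K}.
  \begin{enumerate}
  \item[\rm(i)] If $M_t$ is nonincreasing in $t$, in particular if it is
    constant, then \eqref{eq:H} holds at every step.
  \item[\rm(ii)] At any step where \eqref{eq:H} fails for some $n$, the
    values $X'_0$, $Q'_n$, $E'_n$ of Theorem~\ref{th:main} do not describe
    the expansion of $U'$.
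  \end{enumerate}
\end{theorem}

\begin{proof}
  (i) Let $a(t)$ be the leftmost occupied box at time $t$. By
  \eqref{eq:K} the carrier empties this box, so $a(t)$ is strictly
  increasing. Suppose that $\Delta_m>M_{t+1}$ for some $m>a(t)$. This
  inequality persists at later times. The index $a(t)$ cannot jump over
  $m$. Indeed, if $U$ has a ball to the left of box $m$ and $U'$ has none
  there, then $Z_m\ge1$ by \eqref{eq:mass}, and so
  \[
    U'_m=\min(\Delta_m-U_m,\ Z_m)+\max(0,\ Z_m+U_m-M)\ge1.
  \]
  Here the first term is positive if box $m$ is not full, and the second
  is positive if it is full. Hence $a(t')=m$ for some $t'>t$, and
  $K^{(t')}_0=\Delta_m>M_{t'+1}$ contradicts \eqref{eq:K}.
  Therefore all $\Lambda_n\le M$.

  (ii) Take the least $n$ for which \eqref{eq:H} fails. The proof of
  Theorem~\ref{th:main} is valid through box $a=a_n$. So the expansion of
  $U'$ up to that box has $n$ solitons and ends in $0$, and
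  \eqref{eq:inv} holds. On $(a,b]$, with $b=b_n$, we use the notation of
  Lemma~\ref{lem}; now $B>M$ and $G=\Delta_b>M$. Adding up the values in
  question puts the start of the $n$th soliton of $U'$ at
  $X_n+G_n-c_n=s_{a+1}+G-z$. If that were correct, the count
  \eqref{eq:count} would be at least $\min(x_m,G-z)$ for $m=b$, and at
  least $G-z$ for $m=b+1$. But if $z+x_b>M$, the count for $m=b$ is
  $M-z<\min(x_b,G-z)$. Otherwise $Z_b+U_b=B$, and the count for $m=b+1$
  is $G-z+M-\min(\Delta_b,B)<G-z$.
\end{proof}

Thus Theorem~\ref{th:main} covers every case of \eqref{eq:K} in which
Maeda's equations produce the next state.

\section{Concluding remarks}\label{sec:conclusion}

We have obtained the finite Toda representation of the BBS with box and
carrier capacities from one lemma and the exchange of balls and vacancies.
The proof shows that the barred variables are not needed for the time
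evolution. The step from $t$ to $t+1$ is given by $c_0=0$ and
\begin{align*}
  G_n&=\max\bigl(\Lambda_{n+1},\ \min(c_n+Q_n,\ M)\bigr), &
  Q'_n&=Q_n+c_n-c_{n+1},\\
  c_{n+1}&=\min\bigl(M-K_{n+1},\ \max(G_n-E_{n+1},\ 0)\bigr), &
  E'_n&=E_n+G_n-G_{n-1}.
\end{align*}
When no box is larger than the carrier, the left column describes a single
quantity that rises by $Q_n$ and is confined to $[\Lambda_{n+1},M]$, then
falls by $E_{n+1}$ and is confined to $[0,M-K_{n+1}]$.

We have not considered the particular solution for constant box capacity
in \cite[Section~5]{M12}, which is a separate result. Nor have we
addressed the question, raised in that paper, of determinant solutions for
variable box capacity. The form above may be a convenient starting point
for it.

\end{document}
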